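\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\whp}{w.h.p.\ }
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\E}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof that random multigraphs are first class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Goldberg--Seymour conjecture, now a theorem, places the chromatic index of a multigraph within one of the lower bound $\max\{\Delta,\lceil\rho\rceil\}$, where $\Delta$ is the maximum degree and $\rho$ is the density. Haxell, Krivelevich and Kronenberg proved that a random multigraph with $n$ vertices and any number $m=m(n)$ of edges attains this lower bound with high probability. Their proof rests on the theory of Tashkinov trees. We give a short proof that uses only Vizing fans, the cyclic $1$-factorization of the complete graph, a coupling and Chernoff's bound. The main step is deterministic: a multigraph attains the lower bound whenever the gap between its two largest degrees exceeds twice the spread of its edge multiplicities. We also recover the threshold $m\sim n^3\log n$ at which, for odd $n$, the density overtakes the maximum degree.
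\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \emph{chromatic index} $\chi'(G)$ of a loopless multigraph $G$ is the least number of matchings that partition its edges. It is at least the maximum degree $\Delta(G)$. A matching has at most $\lfloor|S|/2\rfloor$ edges inside a vertex set $S$, so $\chi'(G)$ is also at least the \emph{density}
\[
\rho(G)=\max\left\{\frac{e(G[S])}{\lfloor |S|/2\rfloor}\;:\; S\subseteq V(G),\ |S|\ge2\right\}.
\]
The multigraph is \emph{first class} if $\chi'(G)=\max\{\Delta(G),\lceil\rho(G)\rceil\}$.

Goldberg \cite{Goldberg} and Seymour \cite{Seymour} conjectured that $\chi'(G)\le\max\{\Delta(G)+1,\lceil\rho(G)\rceil\}$. This was proved by Chen, Jing and Zang \cite{CJZ}, and shorter proofs appear in \cite{CHYZ,Jing}. When $\rho(G)\le\Delta(G)$, this bound does not decide between $\Delta(G)$ and $\Delta(G)+1$. Exact results are known for dense multigraphs in connection with the overfull conjecture. For instance, Plantholt and Shan \cite{PS} treat multigraphs of large even order and high minimum degree, building on the proof of the $1$-factorization conjecture. See \cite{CFS} for recent progress in that direction and \cite{S} for general background.

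Erd\H{o}s and Wilson \cite{EW} showed that almost every simple graph has $\chi'=\Delta$, because it has only one vertex of maximum degree. For multigraphs, let $M(n,m)$ be the random multigraph on $[n]$ whose edges $e_1,\dots,e_m$ are independent uniformly random pairs of distinct vertices. The purpose of this paper is to give a simple proof of the following theorem.

\begin{theorem}[Haxell, Krivelevich and Kronenberg \cite{HKK}]\label{thm:main}
For every $m=m(n)$, \whp $M\sim M(n,m)$ satisfies
\[
\chi'(M)=\max\{\Delta(M),\lceil\rho(M)\rceil\}=\max\left\{\Delta(M),\left\lceil\frac{m}{\lfloor n/2\rfloor}\right\rceil\right\}.
\]
\end{theorem}

We also recover their description of which term is the larger.

\begin{corollary}[\cite{HKK}]\label{cor:main}
Fix $\varepsilon>0$ and let $M\sim M(n,m)$.
\begin{enumerate}[$(1)$]
\item If $n$ is even, or if $n$ is odd and $m\le(1-\varepsilon)n^3\log n$, then \whp $\chi'(M)=\Delta(M)$.
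\item If $n$ is odd and $m\ge(1+\varepsilon)n^3\log n$, then \whp $\chi'(M)=\lceil\rho(M)\rceil>\Delta(M)$.
\end{enumerate}
\end{corollary}

The proof in \cite{HKK} has two substantial parts. The colouring part, which is hardest for odd $n$ and large $m$, adapts Tashkinov's theorem \cite{T} and then analyses the structure of maximum Tashkinov trees. The probabilistic part studies the largest degrees through second moment calculations and fine comparisons of binomial distributions. We replace both.

For the colouring, we remove explicit matchings, taken from a $1$-factorization of a complete graph, until Vizing's fan argument applies. This yields one deterministic statement, Theorem~\ref{thm:det}, which covers both parities of $n$ and all $m\ge n\log^4n$. For the degrees, a coupling gives one inequality, Lemma~\ref{lem:shift}, which serves in both the sparse and the dense range. The only result quoted without proof on the way to Theorem~\ref{thm:main} is Chernoff's bound. Corollary~\ref{cor:main} also uses the de Moivre--Laplace estimate.

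Several ideas come from earlier work. Playing the degree gap against the spread of the multiplicities, and removing copies of $K_n$ when $n$ is even, are from \cite{HKK}. The fan argument is due to Vizing \cite{Vizing}. Deleting matchings that miss selected vertices is a standard technique for dense graphs; see, e.g., \cite{CH,PS}. The numbering in Lemma~\ref{lem:pairs} adapts the harmonious labelling of caterpillars of Graham and Sloane \cite{GS}, and Lemma~\ref{lem:mono} is an instance of the negative dependence familiar from balls and bins \cite{DR}. To our knowledge, the odd case of Theorem~\ref{thm:det} and this route to the degree estimates are new.

\subsection{Notation and terminology}

Multigraphs have no loops, and $d(v)$ counts the edges at $v$ with multiplicity. The two largest terms of the degree sequence are $d_1\ge d_2$. We write $\mu(uv)$ for the number of edges joining $u$ and $v$, and $\mu_{\max}$ and $\mu_{\min}$ for its extreme values over \emph{all} pairs of distinct vertices. For a multigraph $G$ with $n\ge 2$ vertices and $m$ edges, put
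\[
\kappa(G)=\max\left\{\Delta(G),\left\lceil\frac{m}{\lfloor n/2\rfloor}\right\rceil\right\}.
\]
Then
\begin{equation}\label{eq:lower}
\Delta(G)\le\kappa(G)\le\max\{\Delta(G),\lceil\rho(G)\rceil\}\le\chi'(G),
\end{equation}
so Theorem~\ref{thm:main} amounts to saying that \whp $\chi'(M)\le\kappa(M)$.

A \emph{$k$-edge-colouring} is a partition of the edges into $k$ possibly empty matchings, called colours. A colour is \emph{missing} at $v$ if it does not cover $v$. When $k$ colours are available, the \emph{slack} of $v$ is $s(v)=k-d(v)$. If we delete a matching and lower $k$ by one, the covered vertices keep their slack and each uncovered vertex loses one unit. A \emph{$1$-factorization} is a partition of the edges into perfect matchings, called \emph{factors}.

Logarithms are natural, and \whp means with probability tending to $1$ as $n\to\infty$. All estimates are uniform over the range of $m$ under discussion.

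\subsection{Organization of the paper}

Section~\ref{sec:col} contains all the colouring arguments, and Sections~\ref{sec:bin} and~\ref{sec:prop} contain the probabilistic tools. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:con} contains some final remarks.

\section{Tools}

\subsection{Sufficient conditions for $k$-colourability}\label{sec:col}

Our goal here is the following theorem.

\begin{theorem}\label{thm:det}
If a multigraph $G$ on $n\ge3$ vertices satisfies $d_1-d_2>2(\mu_{\max}-\mu_{\min})$, then $\chi'(G)=\kappa(G)$.
\end{theorem}

\subsubsection{Vizing fans}

The next lemma and its corollary are standard consequences of the fan argument (see \cite[Chapter~2]{S}). We include the proofs.

\begin{lemma}\label{lem:fan}
Suppose that $\Delta(G)\le k$ and that $x$ is a vertex with $s(z)\ge\mu(xz)$ for every neighbour $z$ of $x$. If $G-x$ is $k$-edge-colourable, then so is $G$.
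\end{lemma}

\begin{proof}
By induction on $d(x)$, we may assume that all edges are coloured except one edge $e_0=xz_0$. Some colour $\alpha$ is then missing at $x$. A \emph{fan} is a sequence $z_0,\dots,z_r$ of distinct neighbours of $x$, with $r\ge0$, such that for $1\le i\le r$ some edge $e_i=xz_i$ has a colour missing at $z_{i-1}$. If a colour is missing at both $x$ and $z_r$, we are done: give that colour to $e_r$, and give each $e_{i-1}$ the old colour of $e_i$.

Let $Z$ be the set of vertices that lie on fans. We may now assume that every colour missing at a vertex of $Z$ appears at $x$. By the definition of $Z$, it appears on an edge from $x$ to $Z$. There are only $\sum_{z\in Z}\mu(xz)-1$ coloured edges of this kind, while each $z\in Z$ misses at least $\mu(xz)$ colours. Hence some colour $\beta\ne\alpha$ is missing at two vertices of $Z$.

The edges coloured $\alpha$ or $\beta$ form disjoint paths and cycles. These two vertices and $x$ are all ends of paths, so they do not all lie on the same path. Choose a shortest fan $z_0,\dots,z_r$ such that $z_r$ misses $\beta$ and the path $P$ ending at $z_r$ avoids $x$. No $z_i$ with $i<r$ is an end of $P$: it does not miss $\alpha$, so it would miss $\beta$, contrary to minimality. Interchange $\alpha$ and $\beta$ on $P$. Then $z_0,\dots,z_r$ is still a fan, and $\alpha$ is missing at both $x$ and $z_r$.
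\end{proof}

\begin{corollary}\label{cor:fan}
If $\Delta(G)\le k$ and every edge $uv$ has an end with slack at least $\mu(uv)$, then $\chi'(G)\le k$.
\end{corollary}

\begin{proof}
Let $x$ be a vertex of least slack. Then $s(z)\ge\mu(xz)$ for every neighbour $z$ of $x$. The hypothesis is inherited by $G-x$, so the claim follows from Lemma~\ref{lem:fan} by induction on the number of vertices.
\end{proof}

\subsubsection{Spreading pairs over a $1$-factorization}

\begin{lemma}\label{lem:pairs}
Let $U=A\cup B$ be a partition of a nonempty set of even size, let $a\ge1$ be an integer, and let $f\colon U\to\{0,1,2,\dots\}$. Suppose that $f(z)\le a-1$ for all $z\in A$, and that
\[
t:=\sum_{z\in A}f(z)\le\sum_{w\in B}f(w).
\]
Then there are a $1$-factorization of the complete graph on $U$ and a list of pairs $(z_1,w_1),\dots,(z_t,w_t)\in A\times B$ such that
\begin{enumerate}[$(1)$]
\item each $z\in A$ occurs exactly $f(z)$ times, and each $w\in B$ at most $f(w)$ times;
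\item each factor contains the edge $z_iw_i$ for at most $a$ indices $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $|U|=q+1$, so $q$ is odd, and identify $U$ with $\{0,\dots,q-1,\infty\}$. We use the cyclic $1$-factorization: for each residue $c$ modulo $q$, one factor consists of the edges $uv$ with $u+v\equiv c$ and the edge $u\infty$ with $2u\equiv c$. If $t=0$ there is nothing more to do. Otherwise $A$ and $B$ are nonempty, and we choose the identification so that
\[
A=\{0,\dots,p-1\},\qquad B=\{\infty,p,\dots,q-1\}.
\]

Form $z_1,\dots,z_t$ by concatenating $a-1$ \emph{rows}, where row $\ell$ lists in increasing order those $z\in A$ with $f(z)\ge\ell$. Form $w_1,\dots,w_t$ by going through $B$ in the order $\infty,p,\dots,q-1$, writing each $w$ down $f(w)$ times, and keeping the first $t$ terms. This gives (1).

Let $i<j$ be indices in the same row, so that $z_i<z_j$. If $w_i=w_j=\infty$, then $z_iw_i$ and $z_jw_j$ are distinct edges with a common end, so they lie in different factors. If $w_i$ and $w_j$ are both finite, then $w_i\le w_j$ and
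\[
0<(z_j+w_j)-(z_i+w_i)\le(p-1)+(q-1-p)<q,
\]
so again the edges lie in different factors. At most one row involves both $\infty$ and a finite $w_i$. That row contributes at most two indices to any given factor, and every other row contributes at most one. This gives (2).
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:det}}

The idea for odd $n$ is as follows. With $\kappa(G)$ colours, the inequality $s(z)\ge\mu(xz)$ required by Lemma~\ref{lem:fan} holds on average over $z$. Deleting a matching that contains $xz$ and misses only $w$ transfers one unit of $\mu(xz)-s(z)$ from $z$ to $w$. Lemma~\ref{lem:pairs} provides enough such matchings to make the inequality hold everywhere.

\begin{proof}
Put $a=\mu_{\min}$, $b=\mu_{\max}$ and $k=\kappa(G)$. By \eqref{eq:lower}, it suffices to find a $k$-edge-colouring. Let $x$ be the vertex of maximum degree and let $U=V(G)\setminus\{x\}$. Then
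\begin{equation}\label{eq:slack}
s(x)\ge0\qquad\text{and}\qquad s(z)>2(b-a)\quad\text{for all }z\in U.
\end{equation}
If $b\ge2a$, then every vertex of $U$ has slack greater than $b$, and Corollary~\ref{cor:fan} applies. So assume that $b<2a$; in particular, $a\ge1$.

Suppose first that $n$ is even. Delete $a$ copies of $K_n$, which form $a(n-1)$ perfect matchings, and lower $k$ by $a(n-1)$. The slacks do not change and all multiplicities are now at most $b-a$. By \eqref{eq:slack}, Corollary~\ref{cor:fan} applies.

Now let $n$ be odd. For $z\in U$ put $h(z)=\mu(xz)-s(z)$. By the definition of $k$,
\[
\sum_{z\in U}h(z)=d(x)+\sum_{z\in U}d(z)-k(n-1)=2|E(G)|-k(n-1)\le0.
\]
Let $A=\{z\in U:h(z)>0\}$ and $B=U\setminus A$. By \eqref{eq:slack} we have $h(z)<b-2(b-a)\le a$. Hence Lemma~\ref{lem:pairs} applies with $f=|h|$, and gives a $1$-factorization and pairs $(z_1,w_1),\dots,(z_t,w_t)$.

Take $a$ copies of each factor. This gives a family $\mathcal P$ of edge-disjoint perfect matchings of $G[U]$ that uses exactly $a$ edges from each pair in $U$. By Lemma~\ref{lem:pairs}(2), there are distinct members $P_1,\dots,P_t$ of $\mathcal P$ such that $P_i$ contains an edge $z_iw_i$. Set
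\[
Q_i=P_i-z_iw_i+xz_i .
\]
Since $h(z)\le\mu(xz)$, we can use a different edge at $x$ for each $i$. Then the $Q_i$ are edge-disjoint matchings of $G$, and $Q_i$ covers every vertex except $w_i$.

Delete $Q_1,\dots,Q_t$ to obtain $G'$, and put $k'=k-t$. Let $s'$ and $\mu'$ denote slack and multiplicity with respect to $G'$ and $k'$. Then $s'(x)=s(x)\ge0$, and
\begin{align*}
s'(z)&=s(z)=\mu(xz)-h(z)=\mu'(xz)&&\text{for }z\in A,\\
s'(w)&\ge s(w)-|h(w)|=\mu(xw)=\mu'(xw)&&\text{for }w\in B.
\end{align*}
By Lemma~\ref{lem:fan}, it remains to colour $G'-x$ with $k'$ colours.

In $G'-x$, a vertex $u$ has slack $s'(u)+\mu'(xu)$. This equals $2s(u)\ge b-a$ if $u\in A$, and is at least $2a>b$ if $u\in B$. Delete the remaining members of $\mathcal P$, lowering the number of colours by one for each. They are perfect matchings of $G'-x$, so the slacks do not change. The only edges of $\mathcal P$ that survive are the edges $z_iw_i$, and these join $A$ to $B$. Thus every pair inside $A$ now has multiplicity at most $b-a$. Every other pair has an end in $B$ and multiplicity at most $b$. Corollary~\ref{cor:fan} completes the colouring.
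\end{proof}

\subsection{Binomial distribution bounds}\label{sec:bin}

Let $X\sim\Bin(m,p)$ and $\nu=mp$. Chernoff's bound \cite[Theorem~2.1]{JLR} states that, for $t>0$,
\begin{equation}\label{eq:chernoff}
\max\{\Pr[X\ge\nu+t],\ \Pr[X\le\nu-t]\}\le\exp\left(-\frac{t^2}{2(\nu+t/3)}\right).
\end{equation}
Put $R(\nu)=3\sqrt{\nu\log n}+3\log n$. For $t=R(\nu)$ we have $t^2\ge(9\nu+3t)\log n$, and so
\begin{equation}\label{eq:dev}
\Pr[\,|X-\nu|>R(\nu)\,]\le2n^{-3}.
\end{equation}
For Corollary~\ref{cor:main} only, we need the de Moivre--Laplace estimate \cite[Theorem~1.6]{Bol}. If $\sigma^2=mp(1-p)\to\infty$, $\xi\to\infty$ and $\xi=o(\sigma^{1/3})$, then
\begin{equation}\label{eq:dml}
\Pr[X\ge\nu+\xi\sigma]=(1+o(1))\frac{\exp(-\xi^2/2)}{\xi\sqrt{2\pi}}.
\end{equation}

\subsection{Properties of random multigraphs}\label{sec:prop}

From now on $M\sim M(n,m)$, with $n\ge3$ and $\Delta=\Delta(M)$. Each degree is binomial with mean $D=2m/n$, and each multiplicity is binomial with mean $\lambda=D/(n-1)$. Fix a vertex $v$ and put
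\[
X=d(v)\sim\Bin(m,2/n),\qquad Y=\max_{u\ne v}d(u).
\]

\begin{lemma}\label{lem:mono}
For every $y$, the probability $\Pr[Y\le y\mid X=i]$ is non-decreasing in $i\in\{0,\dots,m\}$.
\end{lemma}

\begin{proof}
Let $(u_1,w_1),\dots,(u_m,w_m)$ be independent uniformly random ordered pairs of distinct vertices other than $v$. Let $M_i$ have the edges $vw_\ell$ for $\ell\le i$ and $u_\ell w_\ell$ for $\ell>i$. Up to the order of its edges, $M_i$ is distributed as $M$ conditioned on $X=i$. In passing from $M_i$ to $M_{i+1}$, no degree increases except that of $v$.
\end{proof}

For an integer $j$, let $N_j$ be the number of vertices $z$ with $d(z)\ge\max_{u\ne z}d(u)+j$. By symmetry, $\E N_j=n\Pr[X-Y\ge j]$. For $j\ge1$, $N_j$ is the indicator of the event $d_1-d_2\ge j$. For $j\le0$, it counts the vertices of degree at least $\Delta+j$. In particular,
\[
N_1\le1\le N_0 .
\]
The next lemma carries these two trivial bounds to other values of $j$.

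\begin{lemma}\label{lem:shift}
Let $j$ and $g\ge1$ be integers, and suppose that $L:=D+R(D)+g<m$. Then
\[
\E N_{j+g}\ge\theta^g\left(\E N_j-2n^{-2}\right),\qquad\text{where}\quad
\theta=\frac{2(m-L)}{(n-2)L}=1-\frac{n(L-D)}{(n-2)L}.
\]
\end{lemma}

\begin{proof}
Let $p_i=\Pr[X=i]$. For $0\le i\le L-1$ we have
\[
\frac{p_{i+1}}{p_i}=\frac{2(m-i)}{(n-2)(i+1)}\ge\theta .
\]
Hence $p_{i+g}\ge\theta^gp_i$ for $0\le i\le L-g$. Together with Lemma~\ref{lem:mono}, this gives
\begin{align*}
\Pr[X-Y\ge j+g]&\ge\sum_{0\le i\le L-g}p_{i+g}\Pr[Y\le i-j\mid X=i+g]\\
&\ge\theta^g\sum_{0\le i\le L-g}p_i\Pr[Y\le i-j\mid X=i]\\
&\ge\theta^g\bigl(\Pr[X-Y\ge j]-\Pr[X>D+R(D)]\bigr).
\end{align*}
Multiply by $n$ and apply \eqref{eq:dev}.
\end{proof}

\section{The chromatic index of random multigraphs}\label{sec:proof}

We show that \whp $\chi'(M)=\Delta$ when $m\le n\log^4n$, and that \whp $\chi'(M)=\kappa(M)$ when $m\ge n\log^4n$. By \eqref{eq:lower}, this proves Theorem~\ref{thm:main}.

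\subsection{The case $m\le n\log^4n$}\label{sec:sparse}

Suppose first that $m\le n/\log n$. The expected number of cycles, including those of length two, is at most
\[
\sum_{r\ge2}n^rm^r\binom n2^{-r}=\sum_{r\ge2}\left(\frac{2m}{n-1}\right)^r=o(1).
\]
So \whp $M$ is a forest, and then $\chi'(M)=\Delta$. In the rest of the range, $\chi'(M)=\Delta$ follows from Corollary~\ref{cor:fan}, with $k=\Delta$, and the next claim.

\begin{claim}\label{claim:sparse}
If $n/\log n\le m\le n\log^4n$, then \whp $\mu_{\max}\le2$ and every edge has an end of degree at most $\Delta-2$.
\end{claim}

\begin{proof}
The probability that three of the edges coincide is at most $m^3\binom n2^{-2}=o(1)$.

Apply Lemma~\ref{lem:shift} with $j=-3$ and $g=4$. Here $L=O(\log^4n)=o(m)$, so $\theta=(1+o(1))D/L=\Omega(\log^{-5}n)$. Since $N_1\le1$, we obtain $\E N_{-3}=O(\log^{20}n)$. By Markov's inequality, \whp $N_{-3}\le n^{1/3}$.

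For $i\in[m]$, let $W_i$ be the set of vertices whose degree in $M-e_i$ is at least $\Delta(M-e_i)-2$. Deleting an edge lowers each degree by at most one. Therefore $W_i$ contains every vertex of degree at least $\Delta-1$ in $M$, and $|W_i|\le N_{-3}$. Since $e_i$ is independent of $W_i$,
\[
\Pr\bigl[\,e_i\subseteq W_i\text{ and }|W_i|\le n^{1/3}\,\bigr]\le n^{-4/3}.
\]
As $mn^{-4/3}=o(1)$, \whp no edge $e_i$ has both ends of degree at least $\Delta-1$.
\end{proof}

\subsection{The case $m\ge n\log^4n$}\label{sec:dense}

Here $\chi'(M)=\kappa(M)$ follows from Theorem~\ref{thm:det} and the next claim.

\begin{claim}\label{claim:dense}
If $m\ge n\log^4n$, then \whp $d_1-d_2>2(\mu_{\max}-\mu_{\min})$.
\end{claim}

\begin{proof}
By \eqref{eq:dev} and a union bound over pairs, \whp $\mu_{\max}-\mu_{\min}\le2R(\lambda)$. Apply Lemma~\ref{lem:shift} with $j=0$ and
\[
g=\lfloor4R(\lambda)\rfloor+1=O\left(\sqrt{\frac{D\log n}{n}}+\log n\right).
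\]
Since $D\ge\log^4n$, we have $L-D=O(\sqrt{D\log n})$. In particular $L<m$ for large $n$, and $1-\theta=O(\sqrt{\log n/D})$. Thus
\[
g(1-\theta)=O\left(\frac{\log n}{\sqrt n}+\frac{\log^{3/2}n}{\sqrt D}\right)=o(1),
\]
and so $\theta^g\ge1-g(1-\theta)=1-o(1)$. Since $N_0\ge1$,
\[
\Pr[d_1-d_2\ge g]=\E N_g\ge\theta^g(1-2n^{-2})=1-o(1).\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The threshold}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $n$ is even, then $m/\lfloor n/2\rfloor=D\le\Delta$, so $\kappa(M)=\Delta$ and Theorem~\ref{thm:main} gives the result. Let $n$ be odd. By Section~\ref{sec:sparse}, we may assume that $m\ge n\log^4n$. Put $\tau=\sqrt{2D\log n}=o(D)$. We claim that, for every fixed $\eta\in(0,1)$, \whp
\begin{equation}\label{eq:max}
D+(1-\eta)\tau\le\Delta\le D+(1+\eta)\tau .
\end{equation}
The upper bound follows from \eqref{eq:chernoff} and a union bound. For the lower bound, let $T=D+(1-\eta)\tau$. By Lemma~\ref{lem:mono},
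\[
\Pr[\Delta<T]\le\Pr[Y<T]\le\Pr[Y<T\mid X\ge T]\le\frac1{n\Pr[X\ge T]}.
\]
The last step holds because the $n$ events ``$v$ is the only vertex of degree at least $T$'' are disjoint and equally likely. Apply \eqref{eq:dml} with $\xi\sim(1-\eta)\sqrt{2\log n}$, which is allowed since $\sigma^2\sim D\ge\log^4n$. It gives $\Pr[X\ge T]=n^{-(1-\eta)^2+o(1)}$, and \eqref{eq:max} follows.

Finally,
\[
\frac m{\lfloor n/2\rfloor}=D+\lambda\qquad\text{and}\qquad\frac\lambda\tau=(1+o(1))\sqrt{\frac m{n^3\log n}} .
\]
Take $\eta$ small in terms of $\varepsilon$. If $m\le(1-\varepsilon)n^3\log n$, then \whp $\Delta\ge D+\lambda$, so $\kappa(M)=\Delta$. If $m\ge(1+\varepsilon)n^3\log n$, then \whp $\Delta<D+\lambda\le\rho(M)$. In both cases Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\subsection{Algorithmic issues}

As in \cite{HKK}, the proof gives an algorithm that runs in time polynomial in $n+m$ and \whp finds an optimal colouring. The matchings deleted in the proof of Theorem~\ref{thm:det} are given explicitly. Each remaining edge is coloured as in Lemma~\ref{lem:fan}, by a breadth-first search for a fan and at most one interchange along a two-coloured path. A forest is coloured greedily from a root in each component.

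\section{Concluding remarks and further discussion}\label{sec:con}

Theorem~\ref{thm:det} makes no assumption of randomness or of large order, so it applies to any model in which the degree gap dominates the fluctuations of the multiplicities. For even $n$, the argument needs only $d_1-d_2\ge\mu_{\max}-\mu_{\min}$, as in \cite{HKK}. We have not tried to improve the factor $2$ for odd $n$, since Claim~\ref{claim:dense} holds, with the same proof, for any constant in its place.

Like the original proof, ours depends on the largest degrees being well separated. It therefore does not address the questions raised in \cite{HKK} about random regular or nearly regular multigraphs.

\begin{thebibliography}{99}

\bibitem{Bol} B. Bollob\'as, \emph{Random Graphs}, 2nd ed., Cambridge University Press, 2001.

\bibitem{CFS} G. Chen, F. Folz and S. Shan, Sharp bounds for the Overfull Conjecture in graphs and multigraphs, arXiv:2611.32763, 2026.

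\bibitem{CHYZ} G. Chen, Y. Hao, X. Yu and W. Zang, A short proof of the Goldberg--Seymour conjecture, arXiv:2407.09403, 2024.

\bibitem{CJZ} G. Chen, G. Jing and W. Zang, Proof of the Goldberg--Seymour conjecture on edge-colorings of multigraphs, \emph{J. Comb. Optim.} 50 (2025), Article 23.

\bibitem{CH} A. G. Chetwynd and A. J. W. Hilton, Star multigraphs with three vertices of maximum degree, \emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986), 303--317.

\bibitem{DR} D. Dubhashi and D. Ranjan, Balls and bins: a study in negative dependence, \emph{Random Structures Algorithms} 13 (1998), 99--124.

\bibitem{EW} P. Erd\H{o}s and R. J. Wilson, On the chromatic index of almost all graphs, \emph{J. Combin. Theory Ser. B} 23 (1977), 255--257.

\bibitem{Goldberg} M. K. Goldberg, On multigraphs of almost maximal chromatic class (in Russian), \emph{Diskret. Analiz} 23 (1973), 3--7.

\bibitem{GS} R. L. Graham and N. J. A. Sloane, On additive bases and harmonious graphs, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980), 382--404.

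\bibitem{HKK} P. Haxell, M. Krivelevich and G. Kronenberg, Goldberg's conjecture is true for random multigraphs, \emph{J. Combin. Theory Ser. B} 138 (2019), 314--349; arXiv:1803.00908.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{Jing} G. Jing, On edge coloring of multigraphs, preprint, 2024.

\bibitem{PS} M. J. Plantholt and S. Shan, On the multigraph overfull conjecture, arXiv:2302.13197, 2023.

\bibitem{Seymour} P. D. Seymour, On multi-colourings of cubic graphs, and conjectures of Fulkerson and Tutte, \emph{Proc. London Math. Soc.} (3) 38 (1979), 423--460.

\bibitem{S} M. Stiebitz, D. Scheide, B. Toft and L. M. Favrholdt, \emph{Graph Edge Coloring: Vizing's Theorem and Goldberg's Conjecture}, Wiley, 2012.

\bibitem{T} V. A. Tashkinov, On an algorithm for the edge coloring of multigraphs (in Russian), \emph{Diskretn. Anal. Issled. Oper. Ser. 1} 7 (2000), 72--85.

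\bibitem{Vizing} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph (in Russian), \emph{Diskret. Analiz} 3 (1964), 25--30.

\end{thebibliography}

\end{document}
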